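# The irregularity of cyclic covers of a weighted projective plane: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artal Bartolo, Cogolludo-Agustín and Martín-Morales expressed the irregularity of a cyclic cover of a weighted projective plane through the cokernels of explicit evaluation maps. We give a short proof of their theorem in full generality. The main step is the fact that a regular function on a reduced connected projective curve is constant. Combined with Serre's duality and vanishing theorems, it gives the cokernel formula without Riemann–Roch, intersection theory, fundamental groups or the local vanishing theorem for multiplier ideals.

## 1. The theorem

We work over $\mathbb C$. Let $X=\mathbb P^2_w$ be a weighted projective plane with pairwise coprime weights. Let $\mathcal C=\sum_j n_j\mathcal C_j$ be a curve of weighted degree $d$, not necessarily reduced. Choose a Weil divisor $H$ of degree one and a rational function $f$ with $\operatorname{div}f=\mathcal C-dH$. The $d$-cyclic cover branched along $\mathcal C$ is given by $z^d=f$. Its monodromy is $z\mapsto\zeta z$, where $\zeta=e^{2\pi i/d}$. The cover may be disconnected.

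Let $\pi:Y\to X$ be an embedded $\mathbb Q$-resolution of $\mathcal C$. Thus $Y$ is a normal projective surface and $\pi$ is birational. Locally analytically, $Y$ is a quotient $\mathbb C^2/\mu$ by a finite diagonal group, and $\pi^{-1}(\mathcal C)$ and the exceptional curves lie in the image of the coordinate axes.

Let $S\subset X$ be the finite set of blown-up points, and let $E_v$ be the exceptional curves. Define $K_X$ and $K_Y$ by the same rational 2-form, and write
$$
\pi^*\mathcal C_j=\hat{\mathcal C}_j+\sum_v m_{vj}E_v,\qquad K_Y-\pi^*K_X=\sum_v(\nu_v-1)E_v,
$$
where $\hat{\mathcal C}_j$ is the strict transform. For $0\le k<d$ put
$$
L^{(k)}=\Big\lfloor \frac kd\,\pi^*(\mathcal C-dH)\Big\rfloor,\qquad
D^{(k)}=kH+K_X-\sum_j\Big\lfloor\frac{kn_j}{d}\Big\rfloor\mathcal C_j .
$$

A germ $g\in\mathcal O_X(D^{(k)})_P$ has zero divisor $\operatorname{div}g+D^{(k)}$. As in [ACM, Definition 3.1], $\operatorname{mult}_{E_v}\pi^*g$ denotes the coefficient of $E_v$ in the pullback of this zero divisor. With $\{\cdot\}$ denoting the fractional part, the *quasi-adjunction module* at $P\in S$ is
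$$
\mathcal M^{(k)}_{\mathcal C,P}=\Big\{g\in\mathcal O_X(D^{(k)})_P\ \Big|\ \operatorname{mult}_{E_v}\pi^*g>\sum_j\Big\{\frac{kn_j}{d}\Big\}m_{vj}-\nu_v\ \text{ for all }E_v\text{ over }P\Big\}.
$$
Consider the evaluation map
$$
\pi^{(k)}:H^0\big(X,\mathcal O_X(D^{(k)})\big)\longrightarrow\bigoplus_{P\in S}\mathcal O_X(D^{(k)})_P\big/\mathcal M^{(k)}_{\mathcal C,P}.
$$

**Theorem 1** ([ACM, Theorem 4.4 and formula (1)]).

1. *For $0\le k<d$,*
$$\dim H^1\big(Y,\mathcal O_Y(L^{(k)})\big)=\dim\operatorname{coker}\pi^{(k)}.$$
2. *Let $W$ be a smooth projective model of the cover. The $\zeta^k$-eigenspace of the monodromy on $H^1(W,\mathcal O_W)$ has dimension $\dim\operatorname{coker}\pi^{(k)}$, and*
$$\dim H^1(W,\mathbb C)=2\sum_{k=0}^{d-1}\dim\operatorname{coker}\pi^{(k)}.$$

As in [ACM, §1.7], the Betti number of the cover is taken on a smooth model. If $\mathcal C$ is reduced, then $D^{(k)}=kH+K_X$ and the bound defining $\mathcal M^{(k)}_{\mathcal C,P}$ is $\frac kd\sum_jm_{vj}-\nu_v$. This is the special case stated separately in [ACM].

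## 2. Previous proofs and what is new

For $\mathbb P^2$, formulas of this kind go back to Zariski [Za]. They were developed by Libgober [Lib], Esnault [Es], Loeser–Vaquié [LV] and Artal Bartolo [Ar], among others. I know two routes to Theorem 1.

**The proof in [ACM].** The authors first extend the Esnault–Viehweg decomposition [EV] to quotient singularities, one weighted blow-up at a time. They then use Riemann–Roch on normal surfaces, with its correction terms, to write the difference between the two sides of part 1 as a sum of local terms. To show that each term vanishes, they realize the singularity on an auxiliary curve of large degree and apply Nori's theorem on fundamental groups.

**Multiplier ideals.** Over a smooth base, the shortest proof I know combines Serre duality, the Leray spectral sequence and the local vanishing theorem
$$R^1\pi_*\mathcal O_Y\big(K_Y-\lfloor\pi^*\Delta\rfloor\big)=0$$
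for $\mathbb Q$-divisors $\Delta$. See Naie [Na], and Budur [Bu] for abelian covers. This route adapts to $\mathbb P^2_w$ after resolving the singularities of $Y$, but the whole difficulty then lies in local vanishing. That theorem is usually deduced from Kawamata–Viehweg vanishing. For surfaces it can also be proved from negative definiteness, duality on the exceptional curves and the theorem on formal functions; see [Gi], [Sa] and [Ko, Theorem 10.4].

**This paper.** The contribution is a proof of part 1 that needs none of this machinery beyond Serre duality. It consists of one lemma on orders of vanishing (§4) and a few exact sequences (§5). It works directly on the singular surface $Y$, and it uses no intersection numbers or higher direct images. It also uses neither quotient singularities nor normal crossings, so it proves the cokernel formula for every normal projective birational model and every $\mathbb Q$-divisor (Theorem 3).

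I claim no novelty for the statement of Lemma 2, which is a dual form of local vanishing. For $\Delta=0$ it is a vanishing theorem of Lipman [Lip, §2]. The choice of an extremal multiple of the divisor of a function is familiar from proofs of negativity statements for exceptional curves; compare [Mu] and [St]. Restriction to a curve of large degree is a classical device. Part 2 follows from part 1 by the computation of [EV], carried out directly on $Y$, and by Jung's classical local argument.

## 3. Standard facts

For an integral Weil divisor $D$ on a normal surface, $\mathcal O(D)$ is the sheaf of rational functions $h$ with $\operatorname{div}h+D\ge0$. The zero function satisfies every such inequality by convention. We write $h^1(D)=\dim H^1(\mathcal O(D))$. Since $\operatorname{div}h$ is integral, for any $\mathbb Q$-divisor $\Theta$ we have
$$h\in\mathcal O(\lfloor\Theta\rfloor)\iff\operatorname{div}h+\Theta\ge0.$$

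In §§3–5, $\pi:Y\to X=\mathbb P^2_w$ is **any** birational morphism from a normal projective surface, and $S$ is a finite set outside which $\pi$ is an isomorphism. We use four standard facts.

**(F1) Serre duality.** For every integral Weil divisor $D$ on $Y$,
$$H^1(Y,\mathcal O_Y(D))^*\cong H^1(Y,\mathcal O_Y(K_Y-D)).$$
This is duality for Cohen–Macaulay sheaves [KM, 5.71 and 5.75], since reflexive sheaves on a normal surface are Cohen–Macaulay.

**(F2) Serre vanishing.** If $\mathcal F$ is coherent and $A$ is an ample Cartier divisor on a projective variety, then $H^1(\mathcal F(nA))=0$ for $n\gg0$ [Ha, III.5.3].

**(F3) The fibres of $\pi$ are connected.** This is evident for a composition of weighted blow-ups. In general it is Zariski's main theorem [Ha, III.11.4].

**(F4) Divisors on $X$.** The class group of $X$ is $\mathbb Z$. Hence every divisor has a Cartier multiple, and every nonzero effective divisor has a very ample multiple. Moreover, $H^1(X,\mathcal O_X(D))=0$ for every integral Weil divisor $D$. Indeed, $X$ is a quotient $q:\mathbb P^2\to X$ by a finite group, $\mathcal O_X(D)$ is the invariant summand of $q_*\mathcal O_{\mathbb P^2}(q^*D)$, and line bundles on $\mathbb P^2$ have no $H^1$.

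## 4. The key lemma

**Lemma 2.** *Let $\Delta$ be a $\mathbb Q$-divisor on $X$, let $L=\lfloor\pi^*\Delta\rfloor$, and let $Z$ be an effective integral exceptional divisor. Then $\mathcal O_Y(L+Z)/\mathcal O_Y(L)$ has no nonzero global section. Consequently,*
$$h^1(L)\le h^1(L+Z).$$

*Proof.* The inequality follows from the first assertion by the long exact cohomology sequence.

Suppose that a section is nonzero somewhere on a fibre $F=\pi^{-1}(P)$, with $P\in S$. Give $F$ its reduced structure. Choose an affine neighbourhood $U$ of $P$ that contains no other point of $S$ and on which a multiple of $\Delta$ is principal. Choose a regular function $\xi\ne0$ on $U$ with $\xi(P)=0$. From now on, divisors of functions are taken on $\pi^{-1}(U)$.

The section is represented by a finite open cover $(V_i)$ of $\pi^{-1}(U)$ and rational functions $h_i\in\mathcal O_Y(L+Z)(V_i)$ such that
$$\operatorname{div}(h_i-h_j)+\pi^*\Delta\ge0\quad\text{on }V_i\cap V_j.\tag{1}$$
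For $t\ge0$, consider the condition
$$\operatorname{div}h_i+\pi^*\Delta+t\operatorname{div}\xi\ge0\quad\text{on }V_i,\ \text{ for all }i.\tag{2}$$
It fails for $t=0$, because the section is nonzero. It fails only along components of $F$, and $\xi$ vanishes on all of these. So there is a least $t>0$ for which (2) holds, and this $t$ is rational. By minimality, for some index $i_0$ the left side of (2) has coefficient zero along a component $E$ of $F$ that meets $V_{i_0}$.

Choose an integer $N\ge1$ and a rational function $u$ with $\operatorname{div}u=N(\pi^*\Delta+t\operatorname{div}\xi)$. Put
$$\varphi_i=u\,h_i^N.$$
By (2), $\varphi_i$ is regular on $V_i$. By the choice of $E$, the function $\varphi_{i_0}$ does not vanish identically on $E\cap V_{i_0}$.

On $V_i\cap V_j$ we have
$$\varphi_i-\varphi_j=\sum_{a+b=N-1}u\,(h_i-h_j)\,h_i^a\,h_j^b .$$
By (1) and (2), each summand has divisor at least $t\operatorname{div}\xi$, so it vanishes on $F\cap V_i\cap V_j$. The restrictions of the $\varphi_i$ therefore glue to a regular function on $F$. Since $F$ is reduced, connected and projective, this function is a constant. The constant is nonzero, as one sees on $E$.

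On the other hand, the zero set of $\xi$ in $U$ contains an irreducible curve through $P$. Its strict transform $\Gamma$ meets $F$, because $\pi$ is proper. Take $y\in\Gamma\cap F$ and an index $i$ with $y\in V_i$. Since $\Gamma$ is not exceptional, $\operatorname{div}h_i+\pi^*\Delta$ has nonnegative coefficient along $\Gamma$. Hence
$$\operatorname{ord}_\Gamma\varphi_i\ge Nt\operatorname{ord}_\Gamma\xi>0.$$
So $\varphi_i(y)=0$, a contradiction. ∎

## 5. The cokernel formula

Let $\Delta$ be any $\mathbb Q$-divisor on $X$, and put
$$L=\lfloor\pi^*\Delta\rfloor,\qquad D=K_X-\lfloor\Delta\rfloor,\qquad\mathcal M=\pi_*\mathcal O_Y(K_Y-L).$$
Along non-exceptional curves, $K_Y-L$ and $D$ have the same coefficients. So $\mathcal M$ is a coherent subsheaf of $\mathcal O_X(D)$, and the two sheaves agree outside $S$.

**Theorem 3.** *The dual of $H^1(Y,\mathcal O_Y(L))$ is isomorphic to the cokernel of*
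$$\operatorname{ev}:H^0(X,\mathcal O_X(D))\longrightarrow\bigoplus_{P\in S}\mathcal O_X(D)_P/\mathcal M_P .$$

*Proof.* By (F4), the sequence $0\to\mathcal M\to\mathcal O_X(D)\to\mathcal O_X(D)/\mathcal M\to0$ gives $\operatorname{coker}(\operatorname{ev})\cong H^1(X,\mathcal M)$. By (F1), it remains to prove
$$H^1(X,\mathcal M)\cong H^1(Y,\mathcal O_Y(K_Y-L)).\tag{3}$$

Take a hyperplane section $A$ of $Y$ that contains no exceptional curve. By (F4), after replacing $A$ by a multiple, $G=\pi_*A$ is a very ample Cartier divisor. The divisor $Z=\pi^*G-A$ is the exceptional part of $\pi^*G$, so it is effective and integral.

Take $n\gg0$ and a curve $B\in|nG|$ that avoids $S$. Then $H^1(X,\mathcal M(B))=0$ by (F2). Also $\pi^*B-nZ\sim nA$, so
$$
h^1(K_Y-L+\pi^*B)=h^1(L-\pi^*B)\le h^1(L-\pi^*B+nZ)=h^1(K_Y-L+nA)=0 .
$$
The four steps are (F1), Lemma 2 applied to $\Delta-B$ and $nZ$, (F1) again, and (F2).

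Define $\mathcal T$ by the exact sequence
$$0\to\mathcal O_Y(K_Y-L)\to\mathcal O_Y(K_Y-L+\pi^*B)\to\mathcal T\to0 .$$
The sheaf $\mathcal T$ is supported over $B$, and $\pi$ is an isomorphism over a neighbourhood of $B$. So the direct image sequence
$$0\to\mathcal M\to\mathcal M(B)\to\pi_*\mathcal T\to0$$
is also exact. We have just shown that the middle term of each sequence has $H^1=0$. Hence both sides of (3) are the cokernel of the same map,
$$H^0(Y,\mathcal O_Y(K_Y-L+\pi^*B))\longrightarrow H^0(Y,\mathcal T).$$
This proves (3). ∎

## 6. Proof of Theorem 1

### Part 1

Apply Theorem 3 to $\Delta=\frac kd\mathcal C-kH$. Then
$$L=L^{(k)},\qquad D=D^{(k)},\qquad\{\Delta\}=\sum_j\Big\{\frac{kn_j}{d}\Big\}\mathcal C_j.$$
We only have to check that $\mathcal M_P=\mathcal M^{(k)}_{\mathcal C,P}$.

A germ $g\in\mathcal O_X(D)_P$ lies in $\mathcal M_P$ exactly when $\operatorname{div}_Yg+K_Y\ge\lfloor\pi^*\Delta\rfloor$ along every $E_v$ over $P$. For an integer $a$ and a rational number $x$, the inequality $a\ge\lfloor x\rfloor$ is equivalent to $a-x>-1$. So the condition is that every such $E_v$ has coefficient greater than $-1$ in
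$$\operatorname{div}_Yg+K_Y-\pi^*\Delta=\pi^*(\operatorname{div}_Xg+D)+(K_Y-\pi^*K_X)-\pi^*\{\Delta\}.$$
Explicitly, this says
$$\operatorname{mult}_{E_v}\pi^*g+(\nu_v-1)-\sum_j\Big\{\frac{kn_j}{d}\Big\}m_{vj}>-1,$$
which is the definition of $\mathcal M^{(k)}_{\mathcal C,P}$. Thus $\operatorname{ev}=\pi^{(k)}$, and part 1 follows.

It makes no difference whether germs are algebraic or, as in [ACM], analytic. In both cases the module is defined by the same inequalities and contains $\mathfrak m_P^r\,\mathcal O_X(D)_P$ for large $r$, so the quotients coincide. ∎

### Part 2

Let $\rho:\tilde Y\to Y$ be the normalization of $Y$ in the product of fields $\mathbb C(Y)[z]/(z^d-f)$. The $\zeta^k$-eigenspace of this algebra is $\mathbb C(Y)\,z^k$. An element $hz^k$ is integral over $\mathcal O_Y$ exactly when its $d$-th power $h^df^k$ is regular, that is, when $\operatorname{div}_Yh+\frac kd\operatorname{div}_Yf\ge0$. Since $\operatorname{div}_Yf=\pi^*(\mathcal C-dH)$, we obtain the eigenspace decompositions
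$$
\rho_*\mathcal O_{\tilde Y}=\bigoplus_{k=0}^{d-1}\mathcal O_Y(L^{(k)})\,z^k,\qquad
H^1(\tilde Y,\mathcal O_{\tilde Y})=\bigoplus_{k=0}^{d-1}H^1(Y,\mathcal O_Y(L^{(k)})).\tag{4}
$$

Next we check that $\tilde Y$ has only abelian quotient singularities. This is the only place where we use that $\pi$ is a $\mathbb Q$-resolution. Let $\mathbb D$ be the unit disc, let $V=\mathbb D^2/\mu$ be a chart as in §1, and put $V^*=(\mathbb D\setminus0)^2/\mu$. The set $V^*$ is smooth and $\operatorname{div}f$ is divisible by $d$ on it, so $\rho$ is unramified over $V^*$.

The map $\mathbb D^2\to V$, $(x,y)\mapsto[x^d,y^d]$, is the quotient by a finite diagonal group $\Lambda$. Taking $d$-th powers multiplies the fundamental group $\mathbb Z^2$ of $(\mathbb D\setminus0)^2$ by $d$, so this map trivializes the $\mathbb Z/d$-cover over $V^*$. Hence each component of $\rho^{-1}(V^*)$ is $(\mathbb D\setminus0)^2/\Lambda'$ for a subgroup $\Lambda'\subset\Lambda$. A normal finite cover of $V$ is determined by its restriction to $V^*$. So the corresponding component of $\rho^{-1}(V)$ is $\mathbb D^2/\Lambda'$, as claimed.

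Abelian quotient surface singularities are Hirzebruch–Jung singularities. They are rational and are resolved by chains of smooth rational curves [BHPV, III.3 and III.5]. For the minimal resolution $W\to\tilde Y$ we therefore have equivariant isomorphisms
$$H^1(W,\mathcal O_W)\cong H^1(\tilde Y,\mathcal O_{\tilde Y}),\qquad H^1(W,\mathbb C)\cong H^1(\tilde Y,\mathbb C).$$
The groups on the left do not depend on the smooth projective model. The statement about eigenspaces now follows from (4) and part 1. The formula for the Betti number follows from the Hodge-theoretic identity $\dim H^1(W,\mathbb C)=2\dim H^1(W,\mathcal O_W)$. ∎
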